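# Optimal control of atomic spin-mixing in a lossy cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well Raman pumps can control the spin-mixing of $N$ spin-1 atoms in a cavity that loses photons. The relevant resource is the pump dose $\tau$, the time-integrated squared Raman coupling divided by the cavity linewidth. As $N\to\infty$, the best fidelity over all pump waveforms for converting the polar state into the twin-Fock state is exactly $e^{-\pi^2/4\tau}$. A similar formula holds for the many-body singlet. These optima are approached with a duration and a peak coupling that do not depend on $N$. At finite $N$, a simple sweep of two resonant tones follows a cavity-dark state and has infidelity $O(1/\tau)$ uniformly in $N$.

## I. Introduction

Spin-mixing, the process $|0\rangle+|0\rangle\rightleftharpoons|1\rangle+|{-1}\rangle$, turns unentangled spin-1 atoms into resources such as the twin-Fock state and the many-body singlet [1–3]. The usual route is a slow sweep of the quadratic Zeeman shift (QZS). For twin-Fock preparation, the sweep crosses gaps that close as $N^{-1/3}$ [2].

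Cavity photons can mediate spin-mixing much faster than collisions [4–7], and multi-tone pumps make the interaction programmable [6,8]. Xue *et al.* [9] showed that a bichromatic pump tunes both the mixing rate and the QZS. In their simulation of a twin-Fock sweep at $N=20$, photon loss lowered the metrological gain from 4.3 dB to 1.6 dB. Masson [10] recently used tensor Raman couplings to enlarge the adiabatic gap, which still closes as $N^{-1/3}$. The singlet can be heralded by the absence of cavity emission [11], with probability $1/(N+1)$ from the polar state unless a sweep is added. For qubit ensembles, probe states in lossy cavities have been optimized numerically up to $N=100$ [12]. None of these works determines the best fidelity that photon loss allows.

In this work we determine it, at large $N$, for the atom–cavity coupling of Ref. [9] with arbitrary waveforms. We prove an upper bound for every protocol and construct protocols that attain it, including the constant in the exponent. We also give a simple protocol with a guarantee at every even $N$.

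The proofs build on several known ideas: the rotor picture of spin-1 bosons [13], the exponential weights of Davies [14], and the control of Schrödinger equations through phases [15,16] and transport [17,18]. Dark-state passages have been used for qubit Dicke states [19,20] and three-level ensembles [21]. Costs quadratic in a path length occur in dephased adiabatic evolution [22] and in transport speed limits [23]. The new elements are the sharp accounting of photon loss and its uniformity in $N$.

## II. Model and Hamiltonian

We consider $N=2J$ atoms coupled uniformly to one cavity mode $c$, with $n=c^\dagger c$. The operator $a_m$ annihilates an atom in Zeeman state $m$, and $N_m=a_m^\dagger a_m$. As in Ref. [9], the pumps are $\sigma_-$-polarized, collisions are neglected and the excited states are eliminated. Then ($\hbar=1$)

$$H=Lc^\dagger+L^\dagger c+H_d,\qquad L=\alpha(t)A+\beta(t)B,\tag{1}$$

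$$\dot\rho=-i[H,\rho]+\kappa\left(c\rho c^\dagger-\tfrac12\{n,\rho\}\right),\tag{2}$$

where $A=a_0^\dagger a_1$ and $B=a_{-1}^\dagger a_0$. The Raman couplings $\alpha,\beta$ are arbitrary complex functions. The term $H_d(t)$ is any real function of the $N_m$ and $n$, so it includes Zeeman shifts, Stark shifts and detunings. Equation (1) contains Eq. (2) of Ref. [9], with all four Raman pathways, and the single-mode model of Ref. [10].

A protocol of duration $T$ has dose

$$\tau=\frac1\kappa\int_0^T\left(|\alpha|^2+|\beta|^2\right)dt .\tag{3}$$

The dose is proportional to the pump energy, and hence to the free-space scattering.

The atoms start in the polar state $|N_1,N_0,N_{-1}\rangle=|0,N,0\rangle$, and the cavity starts empty. The target $|\Phi\rangle$ has magnetization $M=N_1-N_{-1}=0$. We use the unconditional fidelity $\mathcal F=\langle\Phi|\mathrm{Tr}_c\,\rho(T)|\Phi\rangle$.

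The Hamiltonian conserves $M+n$, and each lost photon lowers it by one. Only the branch with no loss and no remaining photon can therefore overlap the target:

$$\mathcal F=|\langle\Phi,0|\psi(T)\rangle|^2,\qquad \dot\psi=-\left(iH+\tfrac\kappa2n\right)\psi .\tag{4}$$

*Effective Hamiltonian.—*A *pulse* has $\alpha=\beta=\eta$, $H_d=\delta n$ and duration $t$, so its dose is $\tau_p=2\eta^2t/\kappa$. A weak pulse acts on $M=0$ states as

$$e^{-z\mathbf F^2},\qquad \frac1z=\frac1{is}+\frac2{\tau_p},\qquad s=-\frac{\kappa\tau_p}{4\delta},\tag{5}$$

where $\mathbf F$ is the total spin. Appendix B bounds the error. A *kick* is the QZS phase $e^{i\lambda N_0/N}$, which uses no dose.

Each even $F\le N$ occurs once at $M=0$ [1]. We identify $|F,0\rangle$ with the normalized Legendre polynomial of degree $F$ in $\cos\theta$, in the space $\mathcal H=L^2([0,\pi/2],\sin\theta\,d\theta)$. Then $\mathbf F^2$ is minus the Laplacian on the sphere, and $N_0/N\to\cos^2\theta$ as $N\to\infty$ (Appendix D). The singlet is the constant function. The polar state concentrates at $\theta=0$, and the twin-Fock state $|J,0,J\rangle$ at $\theta=\pi/2$.

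*Tunability.—*A change of frame turns a detuning into a common phase ramp of $\alpha$ and $\beta$, and a kick into a jump of their relative phase. The kicks leave no net phase, because they can be commuted back to the polar state. Pulse sequences thus need only phase control at $|\alpha|=|\beta|$. One tone and a switchable QZS are enough to realize them.

In the two-tone setup of Ref. [9], a large static QZS $q$ lets each tone address one transition. The other two pathways average out as $q\to\infty$ at fixed $N$ and fixed waveforms, but they still consume dose. That setup therefore realizes every protocol below at twice the stated dose.

## III. Optimal state preparation

Define $\hat\theta\in[0,\pi/2]$ by $N_0=N\cos^2\hat\theta$.

**Result 1 (bound for all waveforms).** For each $\tau_*>0$ there is a constant $C_*$ such that, for all even $N$, all $\tau\ge\tau_*$ and all $M=0$ targets, every protocol of dose at most $\tau$ obeys

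$$\mathcal F\le\langle\Phi|\exp\!\left[-\big(\hat\theta^2-C_*N^{-1/4}\big)/\tau\right]|\Phi\rangle .\tag{6}$$

The proof in Appendix A uses no adiabatic or Floquet approximation. It holds at any coupling strength and any photon number.

**Result 2 (exact optimum).** Let $\mathcal F_N(\tau)$ be the supremum of $\mathcal F$ over protocols of dose at most $\tau>0$. For the twin-Fock target,

$$\lim_{N\to\infty}\mathcal F_N(\tau)=e^{-\pi^2/4\tau}.\tag{7}$$

For any sequence of targets converging in $\mathcal H$ to $\varphi$,

$$\lim_{N\to\infty}\mathcal F_N(\tau)=\int_0^{\pi/2}|\varphi(\theta)|^2e^{-\theta^2/\tau}\sin\theta\,d\theta .\tag{8}$$

Moreover, given $\epsilon,\eta_{\max}>0$, there is an $N$-independent time $T$ within which pulses and kicks with $\eta\le\eta_{\max}$ come within $\epsilon$ of these limits for all large $N$.

For example, a twin-Fock fidelity of 99% at large $N$ requires $\tau\simeq246$, and that dose also suffices. For the singlet, $\varphi=1$ and the optimal infidelity is $(\pi-2)/\tau+O(\tau^{-2})$.

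The origin of the Gaussian can be seen in flat space. There the kernel of Eq. (5) has squared modulus proportional to $e^{-(\Delta\theta)^2/\tau_p}$ at any detuning.

The protocol of Appendices C and D has three stages:

1. $O(\ln N)$ pulses widen the polar state into a small cap of $N$-independent size.
2. A fixed sequence carries the cap along meridians at constant speed. This stage uses almost all of the dose.
3. For the twin-Fock target, the analogue of the first stage is run backwards to focus the resulting equatorial ring.

*Dark-state passage.—*A simpler protocol uses two resonant tones, with $\alpha=\eta\cos\vartheta$, $\beta=\eta\sin\vartheta$ and $H_d=0$. For $r=\tan\vartheta$, the state

$$|D_r\rangle=\left(\tfrac12a_0^{\dagger2}-r\,a_1^\dagger a_{-1}^\dagger\right)^J|\mathrm{vac}\rangle\tag{9}$$

satisfies $L|D_r\rangle=0$, so it does not radiate. After normalization it is the polar state at $\vartheta=0$, the singlet at $\pi/4$ and the twin-Fock state at $\pi/2$.

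Its populations on $|k,N-2k,k\rangle$ are $p_k\propto\gamma_{J-k}r^{2k}$, where $\gamma_l=4^{-l}\binom{2l}{l}$. With $P_k=\sum_{j\le k}p_j$, define the path length

$$\mathcal L_N=\int_0^{\pi/2}\left[\sum_{k=0}^{J-1}\frac{(\partial_\vartheta P_k)^2}{4\sin^2\!\vartheta\,(k+1)(N-2k)\,p_k}\right]^{1/2}d\vartheta .\tag{10}$$

**Result 3 (every atom number).** Sweep $\vartheta$ so that this length is covered at a constant rate. For every even $N$, in the limit $\eta/\kappa\to0$ at fixed dose, the twin-Fock fidelity obeys

$$1-\mathcal F\le\mathcal L_N^2/\tau,\qquad \sup_N\mathcal L_N<\infty .\tag{11}$$

Stopping at $\vartheta=\pi/4$ gives the same bound for the singlet.

The proof is in Appendix E. Together with Eq. (A4), it shows that the least twin-Fock infidelity is of order $1/\tau$ for $\tau\ge1$, with constants independent of $N$.

*Free-space scattering.—*Suppose each atom scatters at the state-independent rate $(|\alpha|^2+|\beta|^2)/(\kappa\mathcal C)$. This defines an effective single-atom cooperativity $\mathcal C$. If every scattering event counts as a failure, $\mathcal F$ acquires the factor $e^{-N\tau/\mathcal C}$. At large $N$ and fixed $N/\mathcal C$, maximizing over $\tau$ with Eq. (7) gives the optimal twin-Fock fidelity

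$$\exp\!\big(-\pi\sqrt{N/\mathcal C}\big).\tag{12}$$

## IV. Conclusions

We have found the exact large-$N$ limit that cavity loss places on twin-Fock and singlet preparation by Raman spin-mixing. Reaching it requires no increase of dose, duration or peak coupling with $N$.

The results apply to Eq. (1), with one cavity mode, one pump polarization and no feedback. Result 2 is asymptotic: we have no useful estimate of its time $T$ or of how large $N$ must be, and its detunings and phase precision grow with $N$. Result 3 holds at every even $N$, but only for weak pumping, and its constant is not claimed to be optimal. A simple sequence that attains Eq. (7) at moderate $N$ remains to be found.

## Appendix A: Bound for arbitrary waveforms

Throughout, $C$ denotes absolute constants that may change from line to line. Put $x=N-N_0$ and

$$\ell_x=\frac1{2\sqrt{(x+2)(N-x)}},\qquad\Theta_x=\sum_{j=0}^{x-1}\ell_j .$$

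For $0\le x<N$ we have $1/(N+2)\le\ell_x\le1/(2\sqrt{N+1})$. Comparison with the integral gives $|\Theta_x-\arcsin\sqrt{x/N}|\le C/\sqrt N$, and $1/2\le\Theta_N\le\pi/2$.

Let $f_x(t)$ be real and $\phi=e^f\psi$. The operator $H_d$ commutes with $f$, while $A$ lowers $x$ and $B$ raises it. Equation (4) gives

$$\frac{d}{dt}\|\phi\|^2=2\langle\phi|\dot f|\phi\rangle+2\,\mathrm{Im}\langle c\phi|G\phi\rangle-\kappa\|c\phi\|^2\le2\langle\phi|\dot f|\phi\rangle+\frac{\|G\phi\|^2}{\kappa},\tag{A1}$$

where

$$G=e^fLe^{-f}-e^{-f}Le^f=2\alpha As_-+2\beta Bs_+,\qquad s_\pm=\sinh(f_{x\pm1}-f_x).$$

Suppose that $|s_-|\le\lambda_x\ell_{x-1}$ and $|s_+|\le\lambda_x\ell_x$. Since $A^\dagger A=N_1(N_0+1)$ and $B^\dagger B=N_0(N_{-1}+1)$,

$$4\left(s_-^2A^\dagger A+s_+^2B^\dagger B\right)\le\lambda_x^2\left(\frac{N_1}{x+1}+\frac{N_{-1}+1}{x+2}\right)\le\lambda_x^2 .\tag{A2}$$

Let $\tau(t)$ be the dose used up to time $t$. The Cauchy–Schwarz inequality now yields

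$$\frac{d}{dt}\|\phi\|^2\le\langle\phi|\,2\dot f+\dot\tau\lambda_x^2\,|\phi\rangle .\tag{A3}$$

Choose $h=N^{-1/4}$ and

$$f_x=\frac{(\Theta_x+h)^2}{2\sigma},\qquad\sigma=b\,\tau(t)+h\tau,$$

with $b\ge1$ and $\tau$ the total dose allowed. Across a link of length $\ell\le h^2/2$,

$$|f_{x\pm1}-f_x|\le\frac{\ell\,(\Theta_x+h)(1+h/4)}{\sigma}\le \frac{Ch}{\tau_*} .$$

Because $\sinh y\le ye^{y^2/6}$ for $y\ge0$, we may take $\lambda_x^2=b(\Theta_x+h)^2/\sigma^2$ with $b=(1+h/4)^2e^{Ch^2/\tau_*^2}$. The right side of Eq. (A3) then vanishes, so $\|\phi(T)\|^2\le e^{h/\tau}$. Hence

$$\mathcal F\le\|e^{-f}\Phi\|^2\|\phi(T)\|^2\le\langle\Phi|\exp\left\{\frac1\tau\left[h-\frac{(\Theta_x+h)^2}{b+h}\right]\right\}|\Phi\rangle .$$

Since $b-1=O(h)$ at fixed $\tau_*$, this proves Result 1.

For the twin-Fock target we may instead choose $f_0=0$ and $\sinh(f_{x+1}-f_x)=\lambda\ell_x$. Equation (A3) gives $\ln\mathcal F\le\lambda^2\tau-2\sum_x\operatorname{arsinh}(\lambda\ell_x)$. Taking $\lambda=\Theta_N/\tau$ and using $\operatorname{arsinh}y\ge y-y^3/6$, we obtain for every even $N$

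$$\mathcal F\le\exp\left[-\frac{\Theta_N^2}{\tau}\left(1-\frac{\Theta_N^2}{12(N+1)\tau^2}\right)\right].\tag{A4}$$

## Appendix B: Elimination of the cavity mode

All evolutions used below are contractions. The error of an approximate solution is therefore at most its initial error plus the integrated norm of its residual, and errors of successive steps add.

Let $\Lambda=\kappa/2+i\delta$ and $\dot\chi=-L^\dagger L\chi/\Lambda$. Insert

$$\tilde\psi=\chi|0\rangle-\frac i\Lambda L\chi|1\rangle-\frac{1}{\sqrt2\Lambda^2}L^2\chi|2\rangle$$

into Eq. (4), with constant $L$ and $H_d=\delta n$. All terms of first and second order in $L$ cancel. If $\|L\|\le g\le|\Lambda|$, the residual is at most $Cg^3/|\Lambda|^2$. For $\|\chi(0)\|=1$ this gives

$$\|\psi(t)-\chi(t)|0\rangle\|\le C\frac g{|\Lambda|}\left(1+\frac{g^2t}{|\Lambda|}\right).\tag{B1}$$

For $g>|\Lambda|$ the bound is trivial. A time-dependent $L$ adds at most $C\int\|\dot L\|dt/|\Lambda|$ when $g\le|\Lambda|$.

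A pulse has $L=\eta F_-/\sqrt2$ and conserves $F$. This gives Eq. (5) with $z=\eta^2t/2\Lambda$. In one multiplet, $g^2=\eta^2F(F+1)/2$. With $Z=|z|F(F+1)$, the bound (B1) becomes $C\sqrt{Z/(|\Lambda|t)}\,(1+Z)$.

The error is also at most 2, so it is bounded by a constant times the $2/3$ power of this expression. Summing over multiplets, we find

$$\|\psi(t)-e^{-z\mathbf F^2}\chi|0\rangle\|\le C(|\Lambda|t)^{-1/3}\,\|(1+|z|\mathbf F^2)\chi\| \tag{B2}$$

for any initial $M=0$ state $\chi$, independently of $N$.

## Appendix C: Leaving the polar and twin-Fock states

Besides $D_r$, define $\bar D_r=(a_1^\dagger a_{-1}^\dagger-\frac r2a_0^{\dagger2})^J|\mathrm{vac}\rangle$, which starts from the twin-Fock state at $r=0$. Let $D$ stand for either family, with complex $|r|<1$, and let $d_r=D/\|D\|$.

*Populations.—*Use the index $m=N_1$ for $D_r$ and $m=N_0/2$ for $\bar D_r$. Then $p_m\propto\mu_my^m$ with $y=|r|^2$, where $\mu_m=\gamma_{J-m}$ or $\gamma_m$, respectively. The sequence $\gamma_l$ decreases, is of order $(l+1)^{-1/2}$, and satisfies

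$$\sum_{j\le l}\gamma_j=(2l+1)\gamma_l,\qquad\sum_{j<l}\gamma_j=2l\gamma_l .\tag{C1}$$

In both families,

$$\bar P_m\equiv\sum_{j>m}p_j\le2yK_mp_m,\qquad K_m=\min\{J-m,(1-y)^{-1}\}.\tag{C2}$$

For decreasing $\mu_m$ this is immediate. For increasing $\mu_m$, Chebyshev's sum inequality and Eq. (C1) give $\sum_{i=1}^l\gamma_{l-i}y^i\le2\gamma_l\sum_{i=1}^ly^i$, which implies it.

Summing Eq. (C2) shows that $d\ln\|D\|^2/d\ln y=\langle m\rangle\le2y/(1-y)$. Thus $(1-y)\|D\|$ does not increase with $y$. On the circle of radius $(1-|r|)/2$ about $r$, the norm is therefore at most twice its value at $r$. Cauchy's estimate gives

$$\|\partial_r^jD\|\le C\|D\|/(1-|r|)^j,\qquad j=1,2.\tag{C3}$$

*One step.—*At $M=0$ we have $\mathbf F^2=2(A+B)^\dagger(A+B)$. From $(A+rB)D_r=0$ it follows that

$$\mathbf F^2D_r=2(1-r)\left(B^\dagger B-A^\dagger A/r\right)D_r .$$

The same holds for $\bar D_r$ with $A\leftrightarrow B$. Since $m$ acts as $r\partial_r$,

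$$\mathbf F^2D=2(1-r)\left[\nu-N(1-r)\partial_r\right]D+R,\tag{C4}$$

$$R=2(1-r)\left[\nu'\partial_r+2r(1-r)\partial_r^2\right]D,$$

where $(\nu,\nu')=(N,1-4r)$ for $D_r$ and $(J,-3r)$ for $\bar D_r$.

If $R$ is dropped, $e^{-is\mathbf F^2}$ moves $r$ according to $dr/ds=2iN(1-r)^2$. Equivalently, $\xi=(1+r)/(1-r)$ changes to $\xi+4iNs$.

Start from a real $\xi\in[1,N]$ and take $0<s\le\xi/4N$. Along this path $|1-r|\le\sqrt5\,(1-|r|)$. Equations (C3) and (C4) then give $\|R\|\le C\|D\|$ and $\|\mathbf F^2d_r\|\le CN/\xi$. The normalized state therefore follows the path, up to a phase, with error at most $Cs$.

Implement this step by a pulse with $\tau_p=s^{1/2}$ and $t=s^{1/4}/\kappa$, so that $\eta=\kappa s^{1/8}/\sqrt2$. There are two further errors:

- Replacing $is$ by $z$ costs $|z-is|\,\|\mathbf F^2d_r\|\le Cs^{1/2}$, since $|z-is|\le2s^2/\tau_p$.
- Equation (B2) costs $Cs^{1/12}$, since $|z|\le s$ and $|\Lambda|t\ge s^{-1/4}/4$.

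A kick then makes $r$ real and positive again, with no error.

*Iteration.—*For $s=\xi/4N$, the new value $\xi'$ obeys $\xi'+1/\xi'=2\xi+1/\xi$, so $\xi'\ge2\xi$. Fix $0<w\le1$ and $N\ge1/w$. Iterate from $\xi=1$, and shorten the last step so that it ends at $\xi=wN$. All sums over steps are bounded by geometric series.

The polar or twin-Fock state is thus mapped to the corresponding $d_r|0\rangle$, with $r=(wN-1)/(wN+1)$, and

$$\text{error}\le Cw^{1/12},\quad\text{dose}\le Cw^{1/2},\quad\text{time}\le Cw^{1/4}/\kappa,\quad\eta\le\kappa w^{1/8}.\tag{C5}$$

## Appendix D: Attaining the bound

*Rotor limit.—*The operator $N_0$ is a scalar plus a rank-2 tensor. Acting on the singlet $d_1$, the independent vectors $N_0^id_1$ with $i\le j\le J$ therefore span the states with $F=0,2,\dots,2j$. Hence $|2j,0\rangle=q_j(N_0/N)d_1$, where $q_j$ is the $j$th orthonormal polynomial of the singlet distribution of $N_0/N$. We fix signs by taking its leading coefficient positive.

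By Eq. (C1), the cumulative distribution of $N_0/N$ tends to $\sqrt u$. This is the law of $u=\cos^2\theta$ under $\sin\theta\,d\theta$. The moments converge, and so do the entries of the tridiagonal matrix of $N_0/N$ in the basis $|F,0\rangle$.

That matrix has norm at most one. Every continuous function of $N_0/N$ therefore converges strongly on $\mathcal H$ to the same function of $u$. Together with Result 1, this proves the upper bounds in Eqs. (7) and (8).

Also, $D_r\propto r^{J-N_0/2}d_1$ and $\bar D_r\propto r^{N_0/2}d_1$. The final states of Appendix C thus converge, up to phases, to the unit vectors

$$\chi_w\propto e^{-\sin^2\theta/w},\qquad\bar\chi_w\propto e^{-\cos^2\theta/w}.$$

Let $\mathcal R_\tau$ be the strong closure of the finite products of global phases, kicks $e^{i\lambda u}$ and pulses (5) of total dose at most $\tau$. All its elements are contractions, and $\mathcal R_\tau\mathcal R_{\tau'}\subset\mathcal R_{\tau+\tau'}$.

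It suffices to check strong limits on smooth functions $a$ supported inside $(0,\pi/2)$. For these, with primes denoting $\theta$-derivatives and $\Delta=-\mathbf F^2$,

$$\mathbf F^2(e^{iS}a)=e^{iS}\left[S'^2a-i(2S'a'+a\Delta S)-\Delta a\right].\tag{D1}$$

At fixed $\tau_p$ we have $z=is+2s^2/\tau_p+O(s^3)$. Below, $t\in[0,1]$ parametrizes $e^{-tz\mathbf F^2}$.

*Phases use no dose.—*We follow Refs. [15,16]. Let $V$ be a real polynomial in $u$, and let $s=\pm|s|$. By Eq. (D1), the function $e^{iV/\sqrt{|s|}}e^{\mp itV'^2}a$ solves $\partial_t\chi=-z\mathbf F^2\chi$ with residual $O(\sqrt{|s|})$. Therefore, for any $\tau_p>0$,

$$e^{-iV/\sqrt{|s|}}\,e^{-z\mathbf F^2}\,e^{iV/\sqrt{|s|}}\to e^{\mp iV'^2}\qquad(s\to0).$$

Consider the real polynomials $V$ with $e^{i\lambda V}\in\mathcal R_\tau$ for all real $\lambda$ and all $\tau>0$. They form a vector space containing $1$ and $u$. It is closed under $V\mapsto V'^2$, and hence under $(V,W)\mapsto V'W'$.

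Since $u'(u^j)'=4ju^j(1-u)$, this space contains all polynomials. By dominated convergence, multiplication by any measurable phase belongs to every $\mathcal R_\tau$.

*Transport and its loss.—*Let $X$ be a smooth increasing diffeomorphism of $[0,\pi/2]$ that is the identity near both ends. Set $X_t(\theta)=(1-t)\theta+tX(\theta)$, and define $v$ by $v(t,X_t(\theta))=X(\theta)-\theta$.

Then $\partial_tv+vv'=0$, so $S=\frac12\int_0^\theta v$ satisfies $\partial_tS+S'^2=0$. Let $a$ solve

$$\partial_ta+va'+\frac{(v\sin\theta)'}{2\sin\theta}\,a=-\frac{v^2}{2\tau_p}\,a .\tag{D2}$$

By Eq. (D1), $e^{iS/s}a$ solves $\partial_t\chi=-z\mathbf F^2\chi$ with residual $O(s)$. The initial and final phases can be applied at arbitrarily small dose. Integrating Eq. (D2) along $X_t$ and letting $s\to0$, we get

$$U_X\,e^{-(X(\theta)-\theta)^2/2\tau_p}\in\mathcal R_\tau\qquad\text{for all }\tau>\tau_p .\tag{D3}$$

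Here $U_X$ is the unitary, positivity-preserving change of variables that pushes probability densities forward by $X$.

For any nonnegative unit vectors $\chi$ and $\zeta$, some $X$ makes $\|U_X\chi-\zeta\|$ arbitrarily small. To see this, approximate the two probability densities in $L^1(d\theta)$ by smooth positive densities that agree near both ends. Then choose $X$ to match their cumulative distributions.

Now fix $\theta_0>0$ and a target $\varphi$. Take $\chi=\chi_w$ and $\zeta\propto e^{-(\theta+\theta_0)^2/2\tau_p}|\varphi|$. For $\theta\le\theta_0$ we have $|X(\theta)-\theta|\le X(\theta)+\theta_0$. The operator (D3), followed by the phase of $\varphi$, thus gives an overlap with $\varphi$ of at least

$$\big\|e^{-(\theta+\theta_0)^2/2\tau_p}\varphi\big\|-\|\chi_w\mathbf 1_{\theta>\theta_0}\|-\epsilon',\tag{D4}$$

with $\epsilon'>0$ arbitrary. By the definition of $\mathcal R_\tau$, a finite sequence of pulses and kicks achieves this as well.

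*Return to finite $N$.—*That sequence does not depend on $N$. When it is applied to $d_r$, the ideal intermediate states converge as $N\to\infty$, so their tails in $F$ are uniformly small. Stretch each pulse in time at fixed $z$. Equation (B2) on the low multiplets, and the trivial bound on the rest, make the error small uniformly in $N$. Stretching also ensures $\eta\le\eta_{\max}$.

Precede this sequence by the polar sequence of Appendix C. Choose $\tau_p<\tau$ close to $\tau$, then $\theta_0$ small, then $w$ small, and finally $\epsilon'$ small. Equations (C5) and (D4) give the lower bound in Eq. (8), in a total time independent of $N$.

For the twin-Fock target, take $\varphi=\bar\chi_w$ and append the twin-Fock sequence of Appendix C in reverse order. Every pulse generator and every kick is a symmetric matrix in the Fock basis. Reversing the order therefore transposes the exact propagator of Eq. (4).

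The normalized state $\bar D_r$ is real. The final twin-Fock amplitude thus equals the earlier overlap with it, up to a phase and an error $Cw^{1/12}$. As $w\to0$, the first term of Eq. (D4) tends to $e^{-(\pi/2+\theta_0)^2/2\tau_p}$. This proves Eq. (7) and completes Result 2.

## Appendix E: Dark-state passage

*Fidelity.—*Write $L=\eta\hat L$, and let dots denote derivatives with respect to the accumulated dose. By Appendix B, the weak-pump limit is $\dot\chi=-2\hat L^\dagger\hat L\chi$.

At $M=0$, the kernel of $\hat L$ is spanned by the real unit vector $d\propto D_r$. Since $\dot d\perp d$, there is a vector $u$ with $\hat L^\dagger u=\dot d$. Put

$$a=\langle d|\chi\rangle,\qquad I=\int\|\hat L\chi\|^2,\qquad U=\int\|u\|^2 .$$

Then $\dot a=\langle u|\hat L\chi\rangle$, and at the end $\mathcal F=a^2\le\|\chi\|^2=1-4I$. Consequently,

$$1-\mathcal F=-2\int a\dot a\le2\sqrt{UI}\le\sqrt{U(1-\mathcal F)},$$

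so $1-\mathcal F\le U$.

Let $\Pi_k$ project on $N_1\le k$, and let $d_k$ be the amplitude of $d$ on $|k,N-2k,k\rangle$. Because $d$ is dark,

$$\hat L\Pi_kd=\sin\vartheta\,d_k\,B|k,N-2k,k\rangle .$$

Also $\langle\hat L\Pi_kd|u\rangle=\dot P_k/2$. These relations fix every component of $u$ and give $\int\|u\|=\mathcal L_N$. At constant speed, $U=\mathcal L_N^2/\tau$.

*Uniform bound.—*Treat each half of the path in the notation of Appendix C, with $y=\min(r^2,r^{-2})$ and $K=K_0$. Here $P_m=1-\bar P_m$, and we parametrize by $\ln y$.

The identity $\sin^2\!\vartheta\,(N-2k)p_k=\cos^2\!\vartheta\,(N-2k-1)p_{k+1}$ shows that, on both halves, the denominator in Eq. (10) is at least $2y(m+1)(J-m)p_m$. The numerator is $Y_m^2$, where

$$Y_m=\sum_{i\le m<j}(j-i)p_ip_j\le P_m\sum_{i\ge m}\bar P_i+m\bar P_m\le2yK_mp_m(3KP_m+m).$$

The last step uses Eq. (C2) twice.

Next, $P_m\le C\sqrt{(m+1)/K}$. This is trivial if $m+1\ge K$. Otherwise put $m_*=\lfloor K\rfloor-1\ge m$, so that $y^{m_*}\ge1/e$. Then

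$$P_m\le e\,\frac{\sum_{i\le m}\mu_i}{\sum_{i\le m_*}\mu_i}\le C\sqrt{\frac{m+1}{m_*+1}},$$

by Eq. (C1) when $\mu_i=\gamma_i$, and by monotonicity when $\mu_i$ increases.

Equation (C2) also gives $\langle m\rangle\le2K$ and $\langle m^2\rangle\le10K^2$. Finally, $K_m/(J-m)\le(K+m)/J$. Combining these estimates,

$$\|u\|^2\le Cy\sum_{m<J}p_m\frac{K_m^2(K+m)}{J-m}\le C\,\frac{yK^3}{J}.$$

Therefore

$$\mathcal L_N\le \frac{C}{\sqrt J}\int_0^1\min\{J,(1-y)^{-1}\}^{3/2}\,\frac{dy}{\sqrt y}\le C,$$

which completes Result 3.
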